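\documentclass{llncs}

\usepackage{enumerate,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IDEMP}{\mathcal{IDEMP}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fr}[1]{\langle #1 \rangle}

\begin{document}

\title{Products of Idempotent Cellular Automata over Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, for every group and every finite alphabet, which cellular automata on the full shift are products of idempotent cellular automata. Each subgroup gives a simple necessary condition, and we prove that together these conditions are sufficient. This extends a theorem of Salo from $\Z$ to all groups, with no assumption of amenability or finite generation. The main tool is a lemma for inserting forbidden patterns into configurations with arbitrary stabilizers without losing information. As an application, we show that being a product of idempotents, which is decidable on $\Z$, is undecidable on $\Z^d$ for $d \geq 2$.
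\end{abstract}

\section{Introduction}

By a theorem of Howie \cite{Ho66}, a map from a finite set to itself is a product of idempotents unless it is a nontrivial permutation. Salo \cite{Sa12} found the analogue for cellular automata (CA) on $S^\Z$. Such a CA is a product of idempotents unless it is surjective without being the identity, or it nontrivially permutes the points of some least period.

Here we solve the same problem on $S^\Gamma$ for an arbitrary group $\Gamma$. There is one obstruction for each subgroup $K$. If $K$ has finite index, the CA must not nontrivially permute the points with stabilizer $K$. If $K$ has infinite index, then on the $K$-periodic points the CA must either be the identity, or be neither surjective nor preinjective. We prove that there are no other obstructions (Theorem~\ref{thm:main}).

The outline of the proof is due to Salo: first forbid a pattern from the input, then use forbidden patterns to encode the point, treat the periodic parts by moving them through a vacant place as in Howie's theorem, and finish with a single idempotent. His implementation uses entropy, the Garden of Eden Theorem and the division of a sequence into periodic and aperiodic intervals, none of which is available in general. Moreover, there may be infinite Schreier graphs on which a forbidden pattern fits in only finitely many places, so that no encoding can be expected there.

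We replace the entropy argument by Lemma~\ref{lem:flag}. It writes a forbidden pattern together with its nearby periodic copies, so that the decoder can read off the local stabilizer, and it stores the overwritten data in the \emph{position} of a second modification. Where this is impossible, we show that the CA acts on separate registers of bounded size, which can be located without reading their contents.

Among related results, Fountain and Lewin \cite{FoLe92} extended Howie's theorem to independence algebras of finite rank, which include free group actions with finitely many orbits. Poirier and Salo \cite{PoSa24} characterized the \emph{images} of idempotent CA over all groups. Meyerovitch \cite{Me23} proved multidimensional versions of the theorems of Krieger \cite{Kr82} and Boyle \cite{Bo83} on which \cite{Sa12} is modelled. Idempotents that rewrite a single pattern are studied in \cite{CaMaVe24}, and the monoid generated by single-pattern CA and reversible CA in \cite{AlCa26}. We do not know of an earlier characterization of products of idempotents even for $\Z^2$. Our proof does not rely on any of these results.

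In the last section we show by examples that the conditions cannot be simplified in general, and we prove the undecidability result.

\section{Definitions and Auxiliary Lemmas}

Let $S$ be a finite alphabet containing $0$ and $1$, let $\Gamma$ be a group, and put $X = S^\Gamma$. Elements of $\Gamma$ are \emph{cells}, and the identity $o$ is the \emph{origin}. The translates of $x \in X$ are given by $x^g(\gamma) = x(g\gamma)$. A \emph{subshift} is a closed translation invariant subset of $X$. It is an \emph{SFT} if it is defined by finitely many forbidden patterns.

A \emph{block map} is a continuous map $h : Y \to X$ on a subshift $Y$ that commutes with translations; equivalently, it is given by a local rule. It is a \emph{CA} if $Y = X$. We say that $h$ \emph{factors through} $h'$ if $h'(y)$ determines $h(y)$. By compactness, $h$ is then the composition of $h'$ with a block map on $h'(Y)$. As in \cite{Sa12}, $\IDEMP^*$ is the set of products of idempotent CA.

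\begin{definition}
Let $\Stab(x) = \{g : x^g = x\}$. For $K \leq \Gamma$, put
\[ X_K = \{x : K \leq \Stab(x)\}, \qquad Q_K = \{x : K = \Stab(x)\}. \]
Thus $X_K$ consists of the points that are constant on each coset $Kg$. A CA is \emph{preinjective on $X_K$} if it never identifies two distinct points of $X_K$ that differ on only finitely many cosets.
\end{definition}

A \emph{pattern} is a map $v : D \to S$ with $D \subset \Gamma$ finite. It \emph{occurs} in $x$ at $c$ if $x^c|_D = v$. It is \emph{$K$-compatible} if it extends to a point of $X_K$.

Until Section~\ref{sec:general}, $\Gamma$ is finitely generated unless we say otherwise. We use a left invariant word metric $d$, with balls $gB_r$. For $a \in S$, an \emph{$a$-ball} of $x$ is a ball on which $x$ is constantly $a$. The following standard facts are used freely.
\begin{itemize}
\item The subgroups of $\Gamma$ form a compact subset of $\{0,1\}^\Gamma$, on which `index at least $n$' is a clopen condition. So an open set that contains the infinite index members of a closed family contains all its members of large enough index.
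\item There are finitely many subgroups of each finite index, and finite subshifts are SFTs.
\item If $K$ has index greater than $|B_n|$, then a geodesic of length $n$ starts at every vertex of the Schreier graph $K \backslash \Gamma$.
\item The conditions `$x^g \neq x^{g'}$' and `$v$ is $\Stab(x)$-compatible' are open in $x$.
\end{itemize}
If $\Gamma$ is finite, statements about subgroups of large index are vacuous.

\begin{definition}
The \emph{weight} of $x$ is the number of cosets of $\Stab(x)$ on which $x$ is nonzero.
\end{definition}

The points of weight at most $p$ form a subshift. A nonconstant point with a $1$-ball of radius $u$ has the symbol $1$ on more than $u$ cosets of its stabilizer, since it has $1$s at distances $1, \ldots, u+1$ from the nearest other symbol.

We begin with a form of Krieger's marker argument \cite{Kr82}.

\begin{lemma}\label{lem:marker}
Let $C$ be a closed subset of a subshift $Y$, let $L \geq 1$, and let $U_y$ be a neighborhood of $y$ for each $y \in C$. There are $y_1, \ldots, y_k \in C$ and a local rule that selects in each $y \in Y$ a set of cells called \emph{leaders}, each with a \emph{class} $l \leq k$, such that
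\begin{itemize}
\item if $c$ is a leader of class $l$, then $y^c \in U_{y_l}$;
\item leaders $c, c'$ with $d(c,c') \leq L$ have the same class $l$, and $c^{-1}c' \in \Stab(y_l)$;
\item if $y^c \in C$, then there is a leader within distance $L$ of $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Shrink $U_y$ to a clopen set that is disjoint from its translates by $B_L \setminus \Stab(y)$, and cover $C$ by $U_{y_1}, \ldots, U_{y_k}$. For $l = 1, \ldots, k$ in turn, make $c$ a leader of class $l$ if $y^c \in U_{y_l}$ and no leader of a smaller class is within distance $L$. \qed
\end{proof}

The next lemma is the usual decay of random walks on large graphs.

\begin{lemma}\label{lem:spread}
For each $\epsilon > 0$ there are $n$ and a finitely supported probability measure $\nu$ on $\Gamma$ such that $\nu\{\gamma : Kg\gamma = Kg'\} \leq \epsilon$ for all $g, g'$ and all $K$ of index at least $n$.
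\end{lemma}

\begin{proof}
Consider the random walk with steps uniform in $B_1$. Its operator $T$ on $\ell^2(K \backslash \Gamma)$ is self-adjoint with spectrum in $(-1,1]$, and its fixed vectors are constant. So if $K$ has infinite index, $\|T^k \delta_K\|_2$ decreases to $0$. This norm is locally constant in $K$. By compactness, one $k$ makes it smaller than $\epsilon$ for all $K$ of large index. Take the distribution after $k$ steps, and apply the bound to $g^{-1}Kg$. \qed
\end{proof}

\subsection{Frames}

Frames take the place of unbordered words. Fix $r \geq 1$ and put $t = 2r+3$. A \emph{size} is a positive multiple of $2r+2$. Let $a \in \Gamma$ have length $r+1$. A set $\Lambda \subset \Gamma$ \emph{escapes through $a$ to distance $n$} if at each $c \in \Lambda$ there starts a path of length $n$ through $ca$ which is at distance $j$ from $\Lambda$ after $j$ steps, for all $j \leq n$.

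\begin{definition}
Let $s$ be a size, and let $\Lambda$ escape through $a$ to distance $s+3t$. A cell is \emph{outer} if it lies in a ball of radius $t$ disjoint from $\Lambda B_s$. The \emph{frame} of $(\Lambda, a, s)$ is the labelling of $\Lambda B_{s+3t} \setminus \Lambda B_r$ that is $0$ on $\Lambda a$ and on the outer cells, and $1$ elsewhere.
\end{definition}

All cells farther than $s+t$ from $\Lambda$ are outer. For $x \in X$, let $O(x)$ be the union of the $0$-balls of radius $t$. A cell $g$ is an \emph{anchor of size $s$} in $x$ if $x(g) \neq 1$ and $d(g, O(x)) + r$ equals the size $s$.

\begin{lemma}\label{lem:frame}
Let $x$ agree with the frame of $(\Lambda, a, s)$. Then the outer cells of the frame lie in $O(x)$, and $d(c, O(x)) = s+1$ for $c \in \Lambda$. The anchors of $x$ in $\Lambda B_{s+3t}$ are exactly the cells of $\Lambda a$, and they have size $s$.
\end{lemma}

\begin{proof}
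An outer cell of the frame lies in a ball of radius $t$ inside $\Lambda B_{s+3t} \setminus \Lambda B_s$, and hence in $O(x)$. For a cell farther than $s+t$ from $\Lambda$, we get such a ball by moving the center at most $t$ steps towards $\Lambda$.

Cells at distance $r+2, \ldots, s$ from $\Lambda$ contain $1$. So a $0$-ball of radius $t$ that meets $\Lambda B_s$ lies in $\Lambda B_{r+1}$. This is impossible, since its center is then within $2r+3$ of a vertex of an escaping path at distance $r+2$ from $\Lambda$. Thus $O(x)$ misses $\Lambda B_s$. An escaping path reaches an outer cell after $s+1$ steps, so $d(c, O(x)) = s+1$ and $d(ca, O(x)) = s-r$ for $c \in \Lambda$.

Any other cell of $\Lambda B_{s+3t}$ that does not contain $1$ is outer or lies in $\Lambda B_r$. For such a cell $g$, the number $d(g, O(x)) + r$ is $r$ or lies in $[s+1, s+2r+1]$, so it is not a size. \qed
\end{proof}

Given $r$ and a \emph{scale} $u \geq 1$, choose distinct sizes $s(a) \geq r + 2u + 2$, one for each $a$ of length $r+1$, and put $\lambda = \max s(a) + 3t$. For $K$ of index greater than $|B_\lambda|$, let $a$ be the first element, in a fixed order, through which $K$ escapes to distance $\lambda$. If $v$ is a $K$-compatible pattern on $B_r$, the \emph{framed point} $\fr{v}_K \in X_K$ consists of $v$ repeated on $KB_r$, the frame of $(K, a, s(a))$, and zeros elsewhere. It depends continuously on $K$.

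Suppose that $x$ agrees with $\fr{v}_K$ outside $KB_r$. Its anchors are the cells of $Ka$, and their size determines $a$. Hence $x^g$ determines the set $g^{-1}K$, by a local rule. In particular $\Stab(x) \leq K$, and $\fr{v}_K \in Q_K$. The point $x$ has a $1$-ball of radius $u$. On the other hand, the radii of its $1$-balls and the weight of $\fr{v}_K$ are bounded in terms of $r$ and $u$. Taking $u = 1$, we get the following.

\begin{lemma}\label{lem:test}
For each $r$ there is $p(r) \geq r$ such that, if $K$ has index greater than $p(r)$, every $K$-compatible pattern on $B_r$ extends to a point of $Q_K$ of weight at most $p(r)$. In particular, $Q_K$ is dense in $X_K$ if $K$ has infinite index.
\end{lemma}

\subsection{Extending Idempotents}

\begin{definition}
A block map $h : Y \to X$ \emph{has room} if $X_K \not\subset Y \cup h(Y)$ for every $K$ of infinite index such that $h$ moves some point of $Y \cap X_K$. It \emph{satisfies (P)} if it is the identity on $Q_K$ whenever $K$ has finite index, $Q_K \subset Y$ and $h(Q_K) = Q_K$.
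\end{definition}

\begin{lemma}\label{lem:radius}
If $h : Y \to X$ has room, then it has a radius $r \geq 1$ with the following property. Let $V$ be the set of patterns on $B_r$ that do not occur in $Y \cup h(Y)$. If $h(y)(o) \neq y(o)$, the index of $K$ is at least $r$, and $y|_{B_r}$ is $K$-compatible, then some pattern of $V$ is $K$-compatible.
\end{lemma}

\begin{proof}
Otherwise take a limit point $(y, K)$ of counterexamples $(y_r, K_r)$. Then $K$ has infinite index and $h$ moves $y \in Y \cap X_K$. So some $K$-compatible pattern does not occur in $Y \cup h(Y)$. For arbitrarily large $r$ it is $K_r$-compatible, and it then extends to a $K_r$-compatible pattern on $B_r$, a contradiction. \qed
\end{proof}

The next lemma has the role of the extension lemma for idempotents in \cite{Sa12}, but needs no mixing assumption.

\begin{lemma}\label{lem:extension}
If $h : Y \to X$ has room and is the identity on $Y \cap h(Y)$, then $h$ extends to an idempotent CA.
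\end{lemma}

\begin{proof}
Extend $h$ to $W = Y \cup h(Y)$ by the identity on $h(Y)$. The extension is a block map with room. Let $r$ and $V$ be given for it by Lemma~\ref{lem:radius}.

A \emph{defect} of $x \in X$ is a cell $c$ such that $x$ agrees with no point of $W$ on $cB_{2r}$. The \emph{depth} of a cell is its distance to the defects, possibly infinite. A cell is \emph{live} if its depth exceeds $4r$ and the local rule of $h$ changes it. It is \emph{critical} if in addition its depth is at most $6r$.

Let $C$ be the clopen set of points in which $o$ is critical. A point $x \in C$ has cells of more than $r$ different depths, so $\Stab(x)$ has index at least $r$, and some $v_x \in V$ is $\Stab(x)$-compatible. Apply Lemma~\ref{lem:marker} with $U_x = C$ and $L = 2r$, obtaining $x_1, \ldots, x_k$. Define $e(x)$ by applying the local rule at all live cells, and then writing $v_{x_l}$ at each leader of class $l$. Overlapping copies agree, by compatibility. Points of $W$ have no defects, so $e$ extends $h$.

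It is enough to show that $e(x)$ has no live cells. Changed cells have depth greater than $3r$, so the defects of $x$ remain defects. The leaders become defects too. Thus a live cell $c$ of $e(x)$ has depth greater than $4r$ in $x$, and $x$ has no leader within $4r$ of $c$ and no critical cell within $2r$. If the depth of $c$ in $x$ is at most $5r$, then $x$ has no live cell in $cB_r$. So nothing changed in this ball, and $c$ was live in $x$, a contradiction. If the depth exceeds $5r$, then $e(x)$ agrees on $cB_r$ with a point of $h(Y)$, and the local rule does not change $c$. \qed
\end{proof}

\subsection{Inserting Forbidden Patterns}

Let $0 < \eta \leq 1$. A pattern $q : D \to S$ is \emph{$\eta$-far} from $Z \subset X$ if there is a probability measure $\mu$ on $D$ such that $\mu\{g : z(g) \neq q(g)\} \geq \eta$ for all $z \in Z$. Here $Z$ need not be translation invariant.

\begin{lemma}[Flag Lemma]\label{lem:flag}
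For all $r, u \geq 1$ and $\eta$ there is $\rho$, and then for each $M$ there is $N$, such that the following holds. Let $h : Y \to X$ be a block map, and let $V$ be a set of patterns on $B_r$ that do not occur in $h(Y)$. Let $C_1, \ldots, C_M$ be closed subsets of $Y$ contained in an open invariant set $U$. Suppose that for all $i$ and $y \in C_i$, with $K = \Stab(y)$,
\begin{itemize}
\item some pattern of $V$ is $K$-compatible, and
\item there are $N$ patterns that are $K$-compatible and $\eta$-far from $h(C_i)$, whose domains have at most $M$ cells each and have disjoint images in $K \backslash \Gamma$.
\end{itemize}
Then $h$ factors through a block map $\tilde h : Y \to X$ with the following properties, where $y$ is called \emph{flagged} if $\tilde h(y) \neq h(y)$.
\begin{enumerate}[(i)]
\item All points of the $C_i$ are flagged, and all flagged points are in $U$.
\item If $y$ is flagged, then $\tilde h(y)$ contains a pattern of $V$ and has weight greater than $u$.
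\item Each cell where $\tilde h(y)$ and $h(y)$ differ is within $\rho$ of the center of a $1$-ball of radius $u$ of $\tilde h(y)$.
\end{enumerate}
\end{lemma}

It will be important that $\rho$ does not depend on $M$.

\begin{proof}
\emph{Constants.} Put $t = 2r+3$ and $w = \max(t,u)$. Choose an integer $m > 2/\eta$, and put $\sigma = m(2w+1)$ and $\rho = 6\sigma$. A \emph{message} consists of an index $i \leq M$, an element $a$ of length $r+1$, and a word over $S$ of length at most $M|B_{3\sigma}|$. Assign distinct sizes $s \geq r + \rho$ to the messages, and put
\[ \lambda = \max s + 3t, \qquad N = |B_{\lambda + 3\sigma}| + |S|^{|B_\lambda|} M |B_{3\sigma}|. \]
Patterns that satisfy the hypothesis for $y \in C_i$ also do so for nearby points of $C_i$, so we may take them all from a finite list. Choose an even $L$ such that $B_{L/2}$ contains $B_\lambda$ and the set $DB_{3\sigma}$ for every domain $D$ in this list.

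\emph{Satellites.} Let $y \in C_i$ and $K = \Stab(y)$. The index of $K$ is at least $N > |B_\lambda|$, so $K$ escapes to distance $\lambda$ through some $a$. Choose a $K$-compatible $v \in V$. Discard those of the $N$ patterns whose domain is within $\lambda + 3\sigma$ of $K$. From the rest, greedily select patterns $q_j : D_j \to S$, indexed by $j \in S^{B_\lambda}$, whose domains are more than $3\sigma$ apart in $K \backslash \Gamma$.

For each $j$, take a maximal subset of the image of $D_j$ in $K \backslash \Gamma$ whose vertices are more than $2\sigma$ apart. The ball of radius $\sigma$ around such a vertex contains $m$ disjoint balls of radius $w$, placed along a geodesic. Choose the two that are lightest for the measure belonging to $q_j$, and fill one with $0$ and the other with $1$. Keep $q_j$ on the rest of $KD_j$, and put $0$ elsewhere. Lifting to $\Gamma$ gives a $K$-compatible pattern on $D_jB_{3\sigma}$, which we call \emph{satellite $j$}.

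The chosen balls have total measure at most $2/m < \eta$, so on $D_j$ the satellite still differs from every point of $h(C_i)$. Each of its cells is within $\rho$ of the centers of a $0$-ball and a $1$-ball of radius $w$ contained in it. The properties of $a$, $v$ and the satellites that we use involve only $i$ and $K \cap B_L$. We therefore make these choices depend only on $(i, K \cap B_L)$.

\emph{Encoding.} Apply Lemma~\ref{lem:marker} to $\bigcup C_i$ with distance $10L$, using neighborhoods $U_y \subset U$ on which $h(\cdot)|_{B_{2L}}$ is constant. For each class $l$, fix $i$ with $y_l \in C_i$, and put $K_l = \Stab(y_l)$ and $j_l = h(y_l)|_{B_\lambda}$. The message of the class consists of $i$, $a$, and the symbols of $h(y_l)$ on $D_{j_l}B_{3\sigma}$, listed in a fixed order of $\Gamma$. Let $s_l$ be its size.

For $y \in Y$, let $\Lambda_l$ be the union of the sets $c(K_l \cap B_L)$ over the leaders $c$ of class $l$. We call its elements \emph{roots} of class $l$. If $c \in \Lambda_l$, then all roots within $8L$ of $c$ have class $l$ and lie in $cK_l$, and $h(y)^c$ agrees with $h(y_l)$ on $B_L$. In particular, $\Lambda_l$ escapes through $a$ to distance $\lambda$.

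We obtain $\tilde h(y)$ from $h(y)$ by writing, for each $l$, the frame of $(\Lambda_l, a, s_l)$, and at each root of class $l$ the pattern $v$ and satellite $j_l$. These do not conflict: the patterns are $K_l$-compatible, and the satellite misses $K_lB_\lambda$. Every cell of $\Lambda_l B_{s_l + 3t}$ is within $\rho$ of a cell whose distance from $\Lambda_l$ lies in $[r+w+2, s_l - w]$, and such a cell is the center of a $1$-ball of radius $w$. Properties (i)--(iii) follow.

\emph{Decoding.} Suppose that $\tilde h(y) = \tilde h(y') = x$. We first show that $y$ and $y'$ have the same roots, with the same messages. Let $c$ be a root of $y$, with size $s$ and element $a$. A pattern of $V$ occurs in $x$ at $c$, so some $g \in cB_r$ was overwritten in the encoding of $y'$. By Lemma~\ref{lem:frame}, $d(g, O(x)) \geq s + 1 - r > \rho$. Hence, for $y'$, the cell $g$ is neither in a satellite nor an outer cell of a frame. So it is within $s' + t$ of a root of $y'$ of some size $s'$, and the anchor $ca$ is within $s' + 3t$ of that root. By Lemma~\ref{lem:frame} again, $s = s'$. Thus the messages agree, and $c$ is a root of $y'$. The converse is symmetric.

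Now let $c$ be a leader of $y$ of class $l$. It is a root of $y'$ of some class $l'$, so $y'$ has a leader $c'$ of class $l'$ within $L$ of $c$. The roots near $c$ show that $K_l \cap B_L \subset K_{l'}$, and those near $c'$ show that $K_{l'} \cap B_L \subset K_l$. Since the messages agree, both classes use the same family of satellites.

On $D_{j_l}$, the point $x^c$ agrees with satellite $j_l$. If $j_{l'} \neq j_l$, then $cD_{j_l}$ was not overwritten for $y'$, so $x^c$ also agrees there with $h(y_{l'}) \in h(C_i)$, which is impossible. Hence $j_l = j_{l'}$. Together with the message, this shows that $h(y_l)$ and $h(y_{l'})$ agree on $B_\lambda \cup D_{j_l}B_{3\sigma}$. So $h(y)$ and $h(y')$ agree on all cells overwritten on behalf of the roots in $c(K_l \cap B_L)$. Varying $c$ and exchanging $y$ and $y'$, we get $h(y) = h(y')$. \qed
\end{proof}

We call $\tilde h$ a \emph{flagging} of $h$ if $u \geq p(r)$. The $\tilde h$-images of flagged points are \emph{flagged images}.

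\begin{lemma}\label{lem:flagging}
Let $\tilde h$ be a flagging of $h : Y \to X$.
\begin{enumerate}[(a)]
\item If $X_K$ contains a flagged image, then $Q_K \not\subset h(Y) \cup \tilde h(Y)$.
\item If $X_K \not\subset h(Y)$, then $X_K \not\subset \tilde h(Y)$. If $X_K \subset h(Y)$, then $\tilde h = h$ on $Y \cap X_K$. If $h$ satisfies (P), then so does $\tilde h$.
\item $h = e \circ \tilde h$ for an idempotent CA $e$. If $h$ is the inclusion of $Y$, then $\tilde h$ is injective and itself extends to an idempotent CA.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $K$ has index greater than $u$, and a pattern of $V$ is compatible with a conjugate of $K$. By Lemma~\ref{lem:test}, this pattern occurs in a point of $Q_K$ of weight at most $u$. That point is neither in $h(Y)$ nor a flagged image. Part (b) follows at once from (a).

For (c), the block map $\tilde h(y) \mapsto h(y)$ moves only flagged images, and these are not in $h(Y)$. It has room by (a), so Lemma~\ref{lem:extension} applies. If $h$ is the inclusion, the same argument applies to $\tilde h$. \qed
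\end{proof}

\begin{lemma}\label{lem:removal}
Let $h : Y \to X$ be a block map, and let $Z \subset X$ be a closed set of points with infinite orbits, whose $1$-balls have bounded radius. Suppose that $X_{\Stab(y)} \not\subset h(Y)$ for all $y \in h^{-1}(Z)$. Then for every open invariant $U \supset h^{-1}(Z)$ and all large $u$, there is a flagging with these parameters whose image misses $Z$.
\end{lemma}

\begin{proof}
Put $C_1 = h^{-1}(Z)$ and let the other $C_i$ be empty. Compactness gives suitable $r$ and $V$. For some $m$, all the patterns that are constantly $1$ on a ball $gB_m$ are $|B_m|^{-1}$-far from $Z$. Points of $C_1$ have infinite orbits, so there are as many of these patterns with disjoint images as we need. If $u \geq m$, no flagged image is in $Z$. \qed
\end{proof}

\section{Products of Idempotents on the Full Shift over a Group}

Our main result is the following.

\begin{theorem}\label{thm:main}
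Let $\Gamma$ be any group, and let $G$ be a CA on $S^\Gamma$. Then $G \in \IDEMP^*$ if and only if the following hold for every $K \leq \Gamma$.
\begin{enumerate}[(1)]
\item If $K$ has finite index and $G(Q_K) = Q_K$, then $G$ is the identity on $Q_K$.
\item If $K$ has infinite index, and $G(X_K) = X_K$ or $G$ is preinjective on $X_K$, then $G$ is the identity on $X_K$.
\end{enumerate}
\end{theorem}

For $\Gamma = \Z$, condition (2) concerns only the trivial subgroup, and by the Garden of Eden Theorem we recover the theorem of \cite{Sa12}.

\begin{lemma}\label{lem:onlyif}
Over any group, every $G \in \IDEMP^*$ satisfies (1) and (2).
\end{lemma}

\begin{proof}
Write $G = e_n \circ \cdots \circ e_1$ with $e_i$ idempotent. In each case we show that $e_1$ or $e_n$ is the identity on the set in question, and induction does the rest.

If $G$ permutes the finite set $Q_K$, then so does $e_1$, because block maps can only enlarge stabilizers. If $G(X_K) = X_K$, then $e_n(X_K) = X_K$. In both cases we use that an idempotent fixes its image.

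If $G$ is preinjective on $X_K$, then so is $e_1$. Suppose that $e_1$ is not the identity on $X_K$. Alter some $y \in e_1(X_K)$ on finitely many cosets to get $x$ with $e_1(x) \neq x$. Then $e_1(x)$ differs from $e_1(y) = y$, and hence from $x$, on finitely many cosets. As $x$ and $e_1(x)$ have the same image, this is a contradiction. \qed
\end{proof}

From now on $G$ satisfies (1) and (2). In Sections~\ref{sec:output} and~\ref{sec:input} we write
\[ G = F \circ h \circ E, \]
where $E, F \in \IDEMP^*$, and $h : E(X) \to X$ has room and satisfies (P). In Sections~\ref{sec:sorting}--\ref{sec:finite} we modify $h$, in steps that can be undone by idempotents, until Lemma~\ref{lem:extension} applies to it. Section~\ref{sec:general} removes the assumption that $\Gamma$ is finitely generated.

The first two steps use the following notions. For a CA $f$ of radius $r_0$, let $\A(f)$ be the compact set of infinite index subgroups $K$ such that $f$ changes the origin of some point of $X_K$. So $f$ moves a point of $X_K$, with $K$ of infinite index, exactly when a conjugate of $K$ is in $\A(f)$.

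Given $r \geq r_0$, the \emph{type} of $K$ is $K \cap B_{4r}$. List the types that occur in $\A(f)$ as $\tau_1, \tau_2, \ldots$ in order of nondecreasing cardinality, and let $\A_j$ consist of the members of $\A(f)$ with one of the first $j$ types. If $K \in \A(f)$ has type $\tau_{j+1}$, then every subgroup of $K$ has the same type or belongs to $\A_j$.

An \emph{orphan} for $K$ is a $K$-compatible pattern on $B_r$ with no $K$-compatible preimage on $B_{r + r_0}$. An \emph{erasable pair} for $K$ consists of two distinct $K$-compatible patterns on $B_r$ that have the same image on $B_{r - r_0}$ and agree at all cells farther than $r - 2r_0$ from $K$. Both notions depend only on the type of $K$. Considering separately the cells within $r - r_0$ of $K$ and the others, we see the following.
\begin{itemize}
\item[($*$)] If two points agree outside $KB_r$, and in each of them one of the patterns of a fixed erasable pair occurs at every $c \in K$, then they have the same image.
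\end{itemize}
Thus $f$ fails to be surjective (preinjective) on $X_K$ exactly when an orphan (an erasable pair) exists for some $r$, and then one exists for all larger $r$. If this happens for every $K \in \A(f)$, then by compactness one $r$ works for all of them.

\subsection{Making Room in the Output: $F$}\label{sec:output}

A $K$-periodic point without a $K$-periodic preimage may have other preimages. We remove these first.

\begin{lemma}\label{lem:output}
We have $G = F' \circ G'$, where $F' \in \IDEMP^*$ and $G'$ is a CA satisfying (P), such that for all $K \in \A(G')$ the CA $G'$ is not preinjective on $X_K$ and $X_K \not\subset G'(X)$.
\end{lemma}

\begin{proof}
Choose $r$ so that every type $\tau_j$ of $\A(G)$ has an erasable pair and an orphan $v_j$. Put $m = |B_r|$, and let $U$ be the set of points of weight greater than $m$. Let $Z_j$ be the compact set of framed points $\fr{v_j}_K$ of scale $m^2$, where $K \in \A(G)$ has type $\tau_j$. If $x \notin U$, then $G(x)$ differs from the constant point $G(0^\Gamma)$ on at most $m^2$ cosets of its stabilizer, so $G(x) \notin Z_j$.

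Starting from $G_0 = G$, we construct flaggings $G_{j+1}$ of $G_j$ whose images miss $Z_{j+1}$. We always use the set $U$, and take $u$ larger than the weights of the points in all the $Z_i$. By Lemma~\ref{lem:flagging}(b), we then have $X_K \not\subset G_j(X)$ for all $K \in \A_j$.

To see that Lemma~\ref{lem:removal} provides $G_{j+1}$, let $G_j(x) = \fr{v_{j+1}}_K \in Z_{j+1}$. Because of its weight, this point is not a flagged image, so it equals $G(x)$, and $x \in U$. Also $\Stab(x) \leq K$, and $\Stab(x)$ does not have type $\tau_{j+1}$, as $v_{j+1}$ is an orphan. Thus $\Stab(x) \in \A_j$, as required.

Let $G'$ be the last $G_j$. Lemma~\ref{lem:flagging} gives $F'$ and (P), and shows that $G'$ is the identity on $X_K$ whenever $G$ is. So every member of $\A(G')$ has a conjugate in $\A(G)$. Finally, an erasable pair for $K \in \A(G)$, repeated on $KB_r$ and extended by zeros, gives two points outside $U$. They have the same image under $G'$. \qed
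\end{proof}

\subsection{Making Room in the Input: $E$}\label{sec:input}

We would like to replace one pattern of an erasable pair by the other. This preserves the image only if it is done at all cells of a coset, which a local rule cannot ensure. We therefore first remove from the input the points that could be confused with incomplete replacements.

\begin{lemma}\label{lem:input}
We have $G' = h' \circ E$, where $E \in \IDEMP^*$ and $h'$ is a block map on $Y = E(X)$, such that
\begin{enumerate}[(a)]
\item $E$ fixes $0^\Gamma$, and is the identity on every $Q_H$ contained in $Y$;
\item $X_K \not\subset Y$ for all $K \in \A(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ so that every type of $\A(G')$ has an erasable pair. We start with the identity as $E$. Assuming that (a) holds and that (b) holds on $\A_j$, we achieve the same for $\A_{j+1}$.

Let $K$ range over the members of $\A(G')$ of type $\tau = \tau_{j+1}$. Let $v, v'$ be an erasable pair for this type, and put $z_K = \fr{v}_K$ and $z'_K = \fr{v'}_K$, of scale $1$. A \emph{blend} for $K$ is a point that equals $z'_K$ on $DB_r$ and $z_K$ elsewhere, for some $D \subset K$. The blends form a compact set. They have infinite orbits and $1$-balls of bounded radius. A translate $x^g$ of a blend for $K$ determines $g^{-1}K$, and hence $z_K^g$.

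\emph{Step 1: removing bad blends.} Call a blend $x \in Y$ for $K$ \emph{bad} if $h'(x) \neq G'(z_K)$. We claim that then $X_H \not\subset Y$, where $H = \Stab(x)$. Suppose otherwise. For $c \in K$, the group $\Stab(x^c) \leq K$ is conjugate to $H$, so it is not in $\A_j$ and has type $\tau$. Hence $x^c = x^{c'}$ whenever $c, c' \in K$ are within distance $2r$. So $v'$ occurs at $c$ if $cB_r$ meets $DB_r$, and $v$ occurs there if it does not. By ($*$), $G'(x) = G'(z_K)$. Also $E(x) = x$, by (a) and the density of $Q_H$ in $X_H$. Thus $x$ is not bad, which proves the claim.

Since $h'(0^\Gamma) = G'(0^\Gamma)$, the points $h'(x)$ and $G'(z_K)$ can only differ within a bounded distance $m$ of $K$. So every bad blend has a translate in the closed set $Z$ of blends $x \in Y$ for which they differ on $B_m$. Apply Lemma~\ref{lem:removal} to $Z$ and the inclusion of $Y$, with $u$ so large that no flagged image is a blend. We get an idempotent CA $\theta$ that is injective on $Y$.

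Replace $E$, $Y$ and $h'$ by $\theta \circ E$, $\theta(Y)$ and $h' \circ (\theta|_Y)^{-1}$. Parts (a) and (b) of Lemma~\ref{lem:flagging} show that our assumptions still hold; $0^\Gamma$ is fixed because flagged images are not constant. Now $Y$ contains no bad blends.

\emph{Step 2: rewriting.} The translates of the $z_K$, together with $0^\Gamma$, form a subshift. It contains no blend with $o \in D$. By compactness, for some $k$ the restrictions of these blends to $B_k$ occur in no $z_K$. Call these restrictions \emph{signatures}.

Let $R$ be large. A cell $c$ is a \emph{trigger} of $x \in X$ if $x^c$ agrees with some $z_K$ on $B_R$, and no signature occurs at a cell within $R + r$ of $c$. Let $\psi_R$ write $v'$ at all triggers. Since anchors are recognized locally, all triggers within $R/2$ of such a $c$ lie in $cK$. So $\psi_R$ is well defined, and $\psi_R(x)^c$ agrees on $B_{R/4}$ with a blend having $o \in D$.

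Thus $\psi_R$ creates a signature at each trigger, and it destroys no signature. If $c$ were a trigger of $\psi_R(x)$, then $x$ would have no trigger and no signature within $R + r$ of $c$. But then $x$ would agree with $\psi_R(x)$ on $cB_R$, and $c$ would be a trigger of $x$ after all. Hence $\psi_R$ is idempotent. It moves each $z_K$, so $z_K \notin \psi_R(X)$.

\emph{Step 3: $h'$ factors through $\psi_R|_Y$ for large $R$.} Otherwise, take $R_n \to \infty$ and $y_n, y'_n \in Y$ with a common image $x_n$ under $\psi_{R_n}$, such that $h'(y_n)(o) \neq h'(y'_n)(o)$. Pass to limits $y, y', x$. Either the triggers of $y_n$ leave every finite set, and $x = y$; or some cell $c$ is a trigger infinitely often, and then $y^c = z_K$ and $x^c$ is a blend for $K$, for some $K$. The same alternative holds for $y'$. If the same case occurs for both, then $y = y'$. If different cases occur, then $x \in Y$ is a translate of a blend, which is not bad. In all cases $h'(y) = h'(y')$, a contradiction.

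\emph{Step 4: the assumptions persist.} Consider the clopen set of subgroups $H$ such that $E$ changes the origin of some point of $X_H$. By (a), its members of infinite index satisfy $X_H \not\subset Y$. So for some $r'$, each member of large index is compatible with a pattern on $B_{r'}$ that does not occur in $Y$. Frame these patterns, at a scale larger than the radius of any $1$-ball of a blend. Let $T$ be the subshift consisting of $0^\Gamma$, all translates of all framed points with this $r'$ and this scale, and all points whose orbits are too small for the preceding argument. Then $T$ contains no blend, and $Q_H \not\subset Y$ implies $Q_H \cap T \not\subset Y$ for every $H$.

By compactness, if $R$ is large and $\psi_R(x) \neq x$, then $\psi_R(x) \notin T$. Hence $Q_H \subset \psi_R(Y)$ implies $Q_H \subset Y$, and $\psi_R$ is the identity on such a $Q_H$ by idempotency. Also $\psi_R$ fixes $0^\Gamma$. So $\psi_R \circ E$ satisfies (a), and it satisfies (b) on $\A_j$, since $Q_H$ is dense in $X_H$ for these subgroups. By Step 2 it satisfies (b) on $\A_{j+1}$. \qed
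\end{proof}

\begin{lemma}\label{lem:middle}
We have $G = F \circ h \circ E$, where $E, F \in \IDEMP^*$, and $h : Y \to X$ has room and satisfies (P).
\end{lemma}

\begin{proof}
The map $h'$ satisfies (P), by Lemma~\ref{lem:input}(a) and since $G'$ does. Choose $r$ so that each $K \in \A(G')$ is compatible with a pattern $v$ on $B_r$ that does not occur in $Y$. Let $Z$ be the compact set of all the corresponding points $\fr{v}_K$ of scale $1$. If $h'(y) = \fr{v}_K$, then $\Stab(y) \leq K$ belongs to $\A(G')$. As $h'(Y) = G'(X)$, Lemmas~\ref{lem:output} and~\ref{lem:removal} give a flagging $h$ of $h'$ whose image misses $Z$. So $X_K \not\subset Y \cup h(Y)$ for $K \in \A(G')$.

If $K$ has infinite index and no conjugate in $\A(G')$, then $G'$ is the identity on $X_K$. So $E$ is injective on $X_K$, and by Lemma~\ref{lem:onlyif} it is the identity there. Then so are $h'$ and, by Lemma~\ref{lem:flagging}(b), $h$. Hence $h$ has room. The other claims follow from Lemma~\ref{lem:flagging}. \qed
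\end{proof}

\subsection{Tame, Small and Wild Points}\label{sec:sorting}

It remains to extend $h$ to a product of idempotents. Take $r$ and $V$ from Lemma~\ref{lem:radius}, and put $p = p(r)$.

A cell $c$ is a \emph{site} of $K$ if a pattern of $V$ occurs at $c$ in some point of $X_K$. The sites form a union of cosets, and they are also sites of every subgroup of $K$. The sites of a point are those of its stabilizer. If $y \in Y$ has at least $r$ translates, then $h(y)$ differs from $y$ only at sites of $y$.

A point is \emph{plain} if it has no site or has weight at most $p$. The plain points form a subshift. Lemma~\ref{lem:test} gives the following.
\begin{itemize}
\item[($\dagger$)] If $K$ has a site and has index greater than $p$, then $Q_K \setminus Y$ contains a plain point. Otherwise all points of $Q_K$ are plain.
\end{itemize}

We fix constants in the following order.
\begin{enumerate}
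\item Let $\rho_1$ and $N_1$ be given by the Flag Lemma for $r$, $u = p$, $\eta = 1/|B_r|$ and $M = |B_r|$. Put $r_1 = r + \rho_1 + p$.
\item Let $\rho_2$ be given by the Flag Lemma for $r_1$, $u = \max(p, p(r_1))$ and $\eta = 1/20$. Put $r_2 = r_1 + \rho_2 + p$.
\item Call a point \emph{rich} if its sites fill at least $N_1|B_{2r}|$ cosets of its stabilizer. Put $b = N_1|B_{2r}||B_{r_2}|$.
\item Let $\nu$ and $n_1 > p$ be given by Lemma~\ref{lem:spread} for $\epsilon = 1/(100(b+p))$. Let $D$ be the support of $\nu$, and put $\beta = 2rb + n_1$.
\item Let $N_2$ be given by the Flag Lemma for the parameters of item 2 and $M = \max(|B_\beta|^2, 2|D|)$.
\item Choose $R$ and $n \geq n_1$ such that for all $K$ of index at least $n$ and all $g, g'$, there are $N_2$ elements $\gamma \in B_R$ for which the sets $g\gamma D \cup g'\gamma D$ have disjoint images in $K \backslash \Gamma$.
\end{enumerate}
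In item 6 the elements can be picked one at a time by Lemma~\ref{lem:spread}, as $Kg\gamma$ and $Kg'\gamma$ only have to avoid $2N_2|D|^2$ cosets. Define
\[ \Delta_x(g,g') = \max_{\gamma \in B_R} \nu\{\delta : x(g\gamma\delta) \neq x(g'\gamma\delta)\}. \]
This vanishes if $x^g = x^{g'}$. It changes by at most $1/50$ if $x$ is altered arbitrarily inside $b + p$ cosets of a subgroup of index at least $n_1$.

\begin{definition}
A point $y \in Y$ is \emph{regular} if
\begin{enumerate}[(R1)]
\item it is not rich;
\item $\Delta_y(g,g') \geq 1/3$ whenever $c$ is a site of $y$, $g, g' \in cB_\beta$ and $y^g \neq y^{g'}$;
\item $h(y)$ differs from $y$ only at sites, and if $y$ has a site, then it has at least $n_1$ translates.
\end{enumerate}
For regular $y$, let $\er(y)$ be obtained by \emph{erasing} all cells within $r_2$ of a site: the sites get a new symbol $\bullet$, and the other erased cells a new symbol $\circ$.
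\end{definition}

Conditions (R1) and (R2) are closed. Among points that satisfy (R2), a cell $c$ is a site exactly when the relation $\Delta_y(g,g') = 0$ on $cB_r$ is respected by a pattern of $V$ placed at $c$. In that case this relation coincides with $y^g = y^{g'}$ on $cB_\beta$, and so shows whether $y$ has $n_1$ translates. Hence the regular points form a subshift, on which $\er$ is continuous. At most $b$ cosets of the stabilizer are erased.

The key fact is that the erased cells can be located without reading them.

\begin{lemma}\label{lem:robust}
If two regular points $y, y'$ agree at all cells that are erased in neither, then $\er(y) = \er(y')$.
\end{lemma}

\begin{proof}
By (R3), we have $|\Delta_y - \Delta_{y'}| \leq 2/50$. Let $c$ be a site of $y$, and let $g, g' \in cB_r$. By (R2), $y^g \neq y^{g'}$ implies $y'^g \neq y'^{g'}$. So $c$ is a site of $y'$. The converse is symmetric. \qed
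\end{proof}

Consider the subshift of all points obtained by filling the erased cells of some $\er(y)$ with arbitrary symbols of $S$. By the lemma and compactness, a local rule recovers $\er(y)$ from such a point. Extend this rule to all patterns by keeping the central symbol in the remaining cases. This defines $\er(x)$ for all $x \in X$, and each cell of $x$ is either kept or erased.

A cell $c$ is \emph{good} in $x$ if $\er(x)$ agrees on $cB_\ell$ with $\er(y)$ for some regular $y$, called a \emph{model} at $c$. The constant $\ell$ is fixed below. A good erased cell is a \emph{register cell}.

Join two erased cells if they are within distance $2r$. In a regular point $y$, a connected component contains a site and meets at most $b$ cosets of $\Stab(y)$. These cosets all have representatives within $\beta$ of the site. So by (R2), and since $1/3 > 1/50$, they are distinguished by the patterns $\er(y)^g|_{B_RD \cup \{o\}}$. Call this pattern the \emph{name} of $g$.

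The \emph{shape} $\Theta$ of the component is the set of its names, together with the partial action of $B_{2r}$ in which $\gamma$ takes the name of $g$ to that of $g\gamma$ when $g\gamma$ is erased. There are finitely many shapes. Names and shapes can be computed from $\er(y)$ by a local rule.

Choose $\ell$ at least twice the radius of $\er$, and so large that $cB_\ell$ contains all cells needed to compute the names and shapes in $cB_{2r}$ and the values of $\Delta$ on $cB_{r_2 + \beta}$. Then each register cell of any $x \in X$ has a name and a shape. Joined register cells have the same shape, and their names are related by the partial action.

\begin{lemma}\label{lem:register}
Changing $x$ at register cells does not change $\er(x)$. A point that has a register cell is not plain.
\end{lemma}

\begin{proof}
Let $c$ be a changed cell with model $y$. On $cB_\ell$, both the old and the new point agree with fillings of $\er(y)$. So the rule for $\er$ gives the same value for both at every cell that reads $c$.

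Now let $x$ have a register cell with model $y$, and let $c$ be a site of $y$ within $r_2$ of it. If $g, g' \in cB_\beta$ and $y^g \neq y^{g'}$, then $\Delta_x(g,g') \geq 1/3 - 1/50$. So $c$ is a site of $x$, and $x$ has at least $n_1$ translates. If $x$ had weight at most $p$, comparison with $0^\Gamma$ would give $\Delta_x \leq 1/50$. \qed
\end{proof}

A \emph{content} is a map $P : \Theta \to S$ on a shape. A set of cells \emph{carries} $P$ in $x$ if they are all register cells of shape $\Theta$, and each contains the value of $P$ at its name. A \emph{register ball} of radius $k$ is the set of erased cells that can be reached from a given erased cell by at most $k$ joins. If it carries a content and $k \geq b$, then it contains every name of the shape.

\begin{definition}
A point of $X$ is \emph{tame} if all its cells are good and every component of erased cells carries a content. A point of $Y$ that is not tame is \emph{small} if it has fewer than $n$ translates, and \emph{wild} otherwise. We write $Y = Y_t \cup Y_s \cup Y_w$ for the resulting partition.
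\end{definition}

Regular points are tame. Tameness can be checked on register balls of radius $b+1$, so the tame points form an SFT. The finite subshift $Y_s$ is an SFT disjoint from it, and so their union is an SFT. Hence $Y_w$ is the union of the translates of a clopen subset $C_w$ of $Y$.

At each name of a site, a content $P$ displays a pattern on $B_r$, through the partial action. We call $P$ \emph{clean} if none of these patterns is in $V$. Extend the local rule of $h$ arbitrarily to all patterns on $B_r$, and let $h_\Theta(P)$ be obtained by applying it to $P$ at all names of sites.

\begin{lemma}\label{lem:tame}
If $y \in Y_t$, then $h(y)$ is obtained from $y$ by replacing the content $P$ of each component by $h_\Theta(P)$. Both contents are clean.
\end{lemma}

\begin{proof}
At cells where $\er(y)$ has the symbol $\bullet$, this is the definition of $h_\Theta$. Let $c$ be another cell, with model $y'$, and put $K = \Stab(y')$. The erased cells of $cB_r$ lie in one component, so $y|_{cB_r}$ is $K$-compatible. If $y'$ has a site, then $K$ has index at least $n_1 \geq r$. As $c$ is not a site of $K$, Lemma~\ref{lem:radius} shows that $h$ does not change $c$. If $y'$ has no site, then $y$ agrees with $y'$ on $cB_r$, and (R3) gives the same conclusion. The contents are clean because no pattern of $V$ occurs in $Y \cup h(Y)$. \qed
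\end{proof}

\subsection{Flagging the Wild Points: $h_1$ and $h_2$}

\begin{lemma}\label{lem:wild}
There are a flagging $h_1$ of $h$ and a flagging $h_2$ of $h_1$ such that
\begin{enumerate}[(a)]
\item $h_2 = h$ on $Y_t \cup Y_s$;
\item for $y \in Y_w$, the point $h_2(y)$ contains a pattern of $V$ and has weight greater than $p$;
\item if a pattern of $V$ occurs at $c$ in a point of $h_2(Y)$, then $cB_{r_2}$ contains a $1$-ball of radius $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the set of rich $y \in Y_w$ with a site at $o$. For $g, g' \in B_\beta$, let $I_{g,g'}$ be the set of $y \in Y_w$ with a site at $o$ such that $y^g \neq y^{g'}$ and $\Delta_{h(y)}(g,g') < 2/5$. These sets are open in $Y$.

A wild point satisfies (R3) and is not regular. If it is not rich, it violates (R2), and $h$ alters it on at most $b$ cosets. As $1/3 + 1/50 < 2/5$, every wild point has a translate in $I$ or in some $I_{g,g'}$. By the compactness of $C_w$, there are compact sets $C \subset I$ and $C_{g,g'} \subset I_{g,g'}$ that together meet every wild orbit.

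A rich point has $N_1$ sites whose balls of radius $r$ are disjoint modulo its stabilizer. Patterns of $V$ placed there are $|B_r|^{-1}$-far from $h(Y)$. So the Flag Lemma, with the constants of item 1 and $U = Y_w$, gives a flagging $h_1$ that flags $C$.

Let $V'$ be the set of patterns on $B_{r_1}$ that extend a pattern of $V$ and contain no $1$-ball of radius $p$. By property (iii) of the Flag Lemma, they do not occur in $h_1(Y)$. We apply the Flag Lemma to $h_1$ and $V'$, with the constants of items 2 and 5, with $U = Y_w$, and with the closed sets
\[ C'_{g,g'} = \{y \in C_{g,g'} : h_1(y) = h(y)\}. \]

To check the hypotheses, let $y \in C'_{g,g'}$ and $K = \Stab(y)$. Lemma~\ref{lem:test} provides a $K$-compatible pattern of $V'$. Let $\gamma$ be one of the $N_2$ elements from item 6. Since $Kg\gamma\delta \neq Kg'\gamma\delta$ for all $\delta$, a random labelling of the cosets shows that some $K$-compatible pattern $q$ on $g\gamma D \cup g'\gamma D$ has
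\[ \nu\{\delta : q(g\gamma\delta) \neq q(g'\gamma\delta)\} \geq 1/2. \]
For points of $h_1(C'_{g,g'})$, the same quantity is less than $2/5$. So $q$ is $1/20$-far from this set, with respect to the average of the two translates of $\nu$.

This gives $h_2$, and (a) and (b) are clear. In (c), if the second flagging changed no cell of $cB_{r_1}$, then the ball is provided by the first flagging. Otherwise it is provided by the second. \qed
\end{proof}

\subsection{Permuting the Contents of Registers: $h_3$}

\begin{lemma}\label{lem:registers}
There is a block map $h_3 : Y \to X$ such that $h_2 = e \circ h_3$ for some $e \in \IDEMP^*$, and
\begin{enumerate}[(A)]
\item if $y \in Y_w$, then $h_3(y)$ is not in $Y$ and is not plain;
\item if $y \in Y_t$, then $h_3(y)$ is tame; it is fixed by $h_3$ if it lies in $Y$; and it equals $y$ if either of the two points is plain;
\item for all $y \in Y$, if $h_3(y)$ is plain, then $h_3(y) = h(y)$.
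\end{enumerate}
\end{lemma}

\begin{proof}
Fix a shape $\Theta$. For each clean content that has a clean $h_\Theta$-preimage, choose one such preimage. Extend this injection to a permutation $\pi_\Theta$ of the clean contents. Then
\begin{equation}\label{eq:section}
h_\Theta(\pi_\Theta(h_\Theta(P))) = h_\Theta(P)
\end{equation}
whenever $P$ and $h_\Theta(P)$ are clean.

We also need a \emph{spare} content $P_*$. Take a site $c$ in a component of shape $\Theta$ of a regular point with stabilizer $K$. By Lemma~\ref{lem:test}, some $z \in Q_K$ of weight at most $p$ has a pattern of $V$ at $c$. Let $P_*$ be given by $z$ on the names of $cB_{r_2}$, and be $0$ elsewhere. It is not clean. Since $z$ has no $1$-ball of radius $p$, Lemma~\ref{lem:wild}(c) shows that no register ball of radius $k_0 = b + r_2$ carries $P_*$ in any point of $h_2(Y)$.

Let $P \neq P'$ be contents of the same shape, and let $k \geq k_0$. The \emph{move} $P \to P'$ of radius $k$ is the following CA: whenever a register ball of radius $3k$ carries $P$, write $P'$ on the concentric register ball of radius $k$. Its \emph{reverse} writes $P$ on every register ball of radius $k$ that carries $P'$. By Lemma~\ref{lem:register}, both preserve register cells, names and shapes. They have three further properties.
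\begin{itemize}
\item The reverse is idempotent. Indeed, it can only shrink the set of cells that agree with $P'$, and it changes every register ball of radius $k$ that carries $P'$.
\item For the same reason, no register ball of radius $3k$ carries $P$ after the move.
\item If no register ball of radius $k$ carries $P'$ in $x$, then the reverse undoes the move on $x$. Indeed, after the move every such ball contains a changed cell, so it lies in a ball that carried $P$. Conversely, every changed cell lies in such a ball.
\end{itemize}

Write $\pi_\Theta$ as a product of transpositions, and implement the transposition of $P$ and $P'$ by the moves $P \to P_*$, $P' \to P$ and $P_* \to P'$. Do this for one shape after another. If there are $J$ moves in all, give the $j$th the radius $3^{j-1}2^Jk_0$. The target of each move is the source of the preceding move or a spare content that has not been used yet. So each move is undone by its reverse on the current image. Let $h_3$ be $h_2$ followed by all the moves.

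On $Y_t$, the map $h_3$ replaces each content $P$ by $\pi_\Theta(h_\Theta(P))$, by Lemma~\ref{lem:tame}. Now (B) follows from \eqref{eq:section} and Lemma~\ref{lem:register}. Property (C), and the fact that images of wild points are not plain, follow from Lemmas~\ref{lem:register} and~\ref{lem:wild}.

To complete (A), we show that the moves never touch an occurrence of a pattern of $V$ in $x \in h_2(Y)$. We claim that a cell changed by the $j$th move is the center of a register ball of radius $2^{J-j}k_0$ that carries a clean content in $x$. This ball carries the source of the move just before the move is made. If none of its cells was changed earlier, then it carries the source in $x$, so the source is not spare and is therefore clean. Otherwise the ball is contained in the one that induction gives for a cell changed earlier.

Suppose now that a pattern of $V$ occurs in $x$ at $c$, and that some $g \in cB_r$ is changed. Let $y'$ be a model at $g$. The erased cells of $cB_r$ are joined to $g$, so by the claim they carry a clean content. Hence $x|_{cB_r}$ is $\Stab(y')$-compatible, and $c$ is a site of $y'$. But then all of $cB_r$ is erased and the content is not clean, a contradiction. \qed
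\end{proof}

\subsection{Small Points and the Last Idempotent: $h_4$}\label{sec:finite}

We record two consequences of (C). First, $h_3$ satisfies (P): if $Q_K \subset Y$, then all points of $Q_K$ are plain by ($\dagger$), so $h_3(Q_K) = Q_K$ implies $h_3 = h$ on $Q_K$. Second, if $K$ has infinite index and $h_3$ moves $y \in Y \cap X_K$, then $K$ has a site. Indeed, either $h$ moves $y$ and Lemma~\ref{lem:radius} applies, or $h_3(y) \in X_K$ is not plain.

We also note the following consequence of ($\dagger$).
\begin{itemize}
\item[($\ddagger$)] If $K$ has infinite index and has a site, then some point of $X_K \setminus Y$ lies outside the image of every block map on $Y$ that satisfies (A) and (B).
\end{itemize}
Any plain point of $Q_K \setminus Y$ will do, since images of small points have finite orbits.

\begin{lemma}\label{lem:split}
Let $f : Y \to X$ satisfy (A) and (B). Let $\Omega$ be a finite orbit outside $f(Y)$, such that every infinite index subgroup that fixes a point of $\Omega$ has a site. Let $Y' \subset Y_s$ be invariant, and let $\psi : Y' \to \Omega$ be a surjective block map through which $f|_{Y'}$ factors. Then $f = e \circ f'$, where $e$ is an idempotent CA, and $f'$ satisfies (A) and (B), equals $\psi$ on $Y'$, and equals $f$ on $Y_s \setminus Y'$.
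\end{lemma}

\begin{proof}
Choose $k$ so that the restrictions of the points of $\Omega$ to $B_k$ are distinct and do not occur in $f(Y)$. Let $k'$ be much larger. We obtain $f'(y)$ from $f(y)$ as follows: whenever $y$ agrees with some $y' \in Y'$ on $cB_{k'}$, copy $\psi(y')$ onto $cB_{3k}$. For large $k'$ this is consistent, and it changes nothing on $Y_t \cup (Y_s \setminus Y')$. In particular (B) holds.

By (A) and compactness, for $y \in C_w$ a fixed finite window of $f(y)$ shows that this point is neither in $Y$ nor plain. As $C_w$ is closed and disjoint from $Y'$, this window is untouched for large $k'$. So (A) holds.

Suppose that $f'(y)$ agrees with $z \in \Omega$ on a ball $c'B_{3k}$. Then $c'B_k$ meets a ball $cB_{3k}$ onto which some $\psi(y')$ was copied. So $d(c,c') \leq 4k$, and the two balls of radius $3k$ share a ball of radius $k$. Thus $z = \psi(y')$. Moreover, $f(y)$ agrees on $c'B_{3k}$ with $f(y')$, which is determined by $z$. All changed cells lie in such balls, so $f$ factors through $f'$.

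The map $f'(y) \mapsto f(y)$ is the identity on $f'(Y) \cap f(Y)$. A point that it moves is in $\Omega$ or is not plain, so every infinite index subgroup that fixes such a point has a site. By ($\ddagger$) the map has room, and Lemma~\ref{lem:extension} gives $e$. \qed
\end{proof}

We use this lemma to turn $h_3$ into a map $h_4$ that satisfies (A) and (B) and is the identity on $Y_s$. The argument is the familiar one for finite sets with a group action; compare \cite{Ho66,FoLe92,Sa12}.

A \emph{class} $Q$ is the union of the sets $Q_K$ over a conjugacy class of subgroups. All orbits in a class are isomorphic. We go through the classes that meet $Y_s$ in order of nonincreasing index. When we reach $Q$, the current map fixes the small points of all earlier classes. So the only small points that it maps into $Q$ are in $Y_s \cap Q$, where it still equals $h_3$. We may assume that it moves one of them. Then every infinite index subgroup that fixes a point of $Q$ has a site, so Lemma~\ref{lem:split} is available for orbits in $Q$.

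The \emph{slots} are the orbits of $Y_s \cap Q$ and, if $Q \not\subset Y$, one orbit of plain points in $Q \setminus Y$, which exists by ($\dagger$). By (A) and (B), no tame or wild point is mapped into a slot. Some slot is vacant, that is, outside the current image. If $Q \not\subset Y$, this follows by counting orbits. If $Q \subset Y$, then all points of $Q$ are plain, so $h_3$ fixes the tame ones, and by (P) it cannot permute $Y_s \cap Q$.

By Lemma~\ref{lem:split}, we may transfer the images in an occupied slot to a vacant slot, along any isomorphism of orbits. This vacates the first slot. For each occupied slot, select one orbit of $Y_s \cap Q$ that maps onto it. We make the map the identity on the selected orbits, one at a time: first vacate the selected orbit if it is occupied, and then transfer its current image onto it. This does not disturb the orbits already treated. Afterwards the other orbits of $Y_s \cap Q$ are vacant. We make the map the identity on each of them by applying the lemma with $Y' = \Omega$ and the identity as $\psi$.

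This produces $h_4$. By (A) and (B), it is the identity on $Y \cap h_4(Y)$. If it moves a point of $Y \cap X_K$, then the image is not plain, so $K$ has a site. By ($\ddagger$), $h_4$ has room, and by Lemma~\ref{lem:extension} it extends to an idempotent CA. Each step from $h$ to $h_4$ can be undone by a product of idempotents, so $h$ extends to a member of $\IDEMP^*$. With Lemma~\ref{lem:middle}, this proves Theorem~\ref{thm:main} for finitely generated groups.

\subsection{Groups That Are Not Finitely Generated}\label{sec:general}

\begin{lemma}\label{lem:primitive}
Over any group, let $K$ have finite index. A $K$-compatible pattern whose domain misses a coset of $K$ extends to a point of $Q_K$.
\end{lemma}

\begin{proof}
Take two extensions $x_1, x_2 \in X_K$ that differ on exactly one coset, and regard them as real functions on $K \backslash \Gamma$. Suppose that neither is in $Q_K$. The real functions that are constant on the cosets of $\Stab(x_i)$ form a subspace of at most half the full dimension, invariant under the right action of $\Gamma$. Both subspaces contain the constants, so their sum is a proper invariant subspace. But it contains $x_1 - x_2$, whose right translates span the whole space. \qed
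\end{proof}

Let $\Gamma$ be arbitrary, and let $G$ satisfy (1) and (2). For each finitely generated subgroup $\Gamma'$ containing the neighborhood of $G$ and the origin, the local rule of $G$ defines a CA $G_{\Gamma'}$ on $S^{\Gamma'}$. A factorization of $G_{\Gamma'}$ into idempotents gives one of $G$, with the same local rules. So it is enough to show that some $G_{\Gamma'}$ satisfies (1) and (2).

Suppose that each $G_{\Gamma'}$ violates them at a subgroup $K_{\Gamma'}$. After conjugation, $G_{\Gamma'}$ changes the origin of a point $x_{\Gamma'} \in X_{K_{\Gamma'}}$, which we take in $Q_{K_{\Gamma'}}$ if the index is finite. Choose an ultrafilter on the set of these $\Gamma'$ such that each cell belongs to almost every $\Gamma'$. Let $K \leq \Gamma$ and $x \in X_K$ be the limits. Then $G(x) \neq x$.

It follows that $G$ is neither surjective nor preinjective on $X_K$. For infinite index this is (2). For finite index, $G$ would otherwise permute $X_K$, hence each $Q_H$ with $H \geq K$, contradicting (1).

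Both failures are witnessed by finite patterns, and involve only finitely many questions of membership in $K$. So they also hold for $G_{\Gamma'}$ and $K_{\Gamma'}$, with the same witnesses, for almost every $\Gamma'$. For these $\Gamma'$, the violated condition must be (1): the index is finite, and $G_{\Gamma'}$ permutes $Q_{K_{\Gamma'}}$. The pattern that witnesses nonsurjectivity then does not extend to $Q_{K_{\Gamma'}}$. By Lemma~\ref{lem:primitive}, its domain meets every coset of $K_{\Gamma'}$.

Through this fixed finite domain, we can identify $K_{\Gamma'} \backslash \Gamma'$ with $K \backslash \Gamma$ for almost every $\Gamma'$. Each given element of $\Gamma$ acts in the same way on both sets for almost every $\Gamma'$. So we can fix $\Gamma'$ such that, under this identification, $G_{\Gamma'} = G$, $x_{\Gamma'} = x$, and every permutation of the cosets induced by $\Gamma$ is also induced by $\Gamma'$.

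Let $H = \Stab(x) \leq \Gamma$ and $y \in Q_H$. Suppose that $y$ is constant on the parts of a $\Gamma'$-invariant partition of $K \backslash \Gamma$. This partition is $\Gamma$-invariant, so it refines the partition into cosets of $H$. Hence $x$ is also constant on its parts. As $x \in Q_{K_{\Gamma'}}$, the parts are singletons. This shows that $Q_H \subset Q_{K_{\Gamma'}}$. So a positive power of $G$ fixes $Q_H$ pointwise, and since stabilizers can only grow, $G(Q_H) = Q_H$. As $G$ moves $x \in Q_H$, this contradicts (1). The proof of Theorem~\ref{thm:main} is complete.

\section{Examples and Undecidability}

\subsection{Examples}

The Garden of Eden Theorem states that over an amenable group, a CA on a full shift is surjective if and only if it is preinjective \cite[Chapter 5]{CeCo10}. If $\Gamma$ is abelian, then $X_K$ is the full shift over $\Gamma/K$, and the characterization becomes simpler.

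\begin{corollary}\label{cor:abelian}
Let $\Gamma$ be abelian, for instance $\Z^d$. Then $G \in \IDEMP^*$ if and only if $G$ is the identity on each $Q_K$ with $K$ of finite index, and on each $X_K$ with $K$ of infinite index, that it maps onto itself.
\end{corollary}

The next corollary was proved for $\Z$ in \cite{Sa12}.

\begin{corollary}
Over any group, if $G^{m+1} = G^m$ for some $m \geq 1$, then $G \in \IDEMP^*$. In particular, this holds for nilpotent CA.
\end{corollary}

\begin{proof}
The hypotheses in (1) and (2) pass from $G$ to the idempotent $G^m$. By Lemma~\ref{lem:onlyif}, $G^m$ is then the identity on the set in question, and there $G = G \circ G^m = G^m$. \qed
\end{proof}

Already on $\Z^2$, it is not enough to check the trivial subgroup and the subgroups of finite index.

\begin{example}
On three binary tracks, let $G$ add the right neighbor modulo $2$ on the first track, multiply by the upper neighbor on the second, and fix the third. Because of the second track, $G$ is neither surjective nor preinjective. It is not injective on any $Q_K$: put the indicator function of $K$ on the third track and constants on the others. However, on the vertically constant points it is surjective and not the identity. So $G \notin \IDEMP^*$.
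\end{example}

In the other direction, a suitable direct factor removes the conditions at all nontrivial subgroups.

\begin{proposition}\label{prop:gadget}
Let $\Gamma$ be $\Z^d$ or a free group of rank $d$, where $d \geq 1$. There is a CA $G_0$ such that, for every CA $G$ over $\Gamma$, we have $G \times G_0 \in \IDEMP^*$ if and only if $G$ is neither surjective nor preinjective.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a set of standard generators and their inverses. Consider the CA in which each cell $c$ holds a bit and possibly an arrow $s \in \Sigma$. Arrows never change. A cell with arrow $s$ adds the bit at $cs$ to its own modulo $2$, unless $cs$ has the arrow $s^{-1}$. For the free group, take one such CA, with all generators and inverses in $\Sigma$. For $\Z^d$, take $2^d$ of them, one for each choice of signs of the generators. Let $G_0$ be their direct product with the identity on a binary track.

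Apart from pairs that point at each other, the arrows form no cycles in $\Gamma$. So any finite set of equations for the bits can be solved one at a time, and $G_0$ is surjective by compactness. If two points have the same image, then from any cell where they differ we can follow the arrows through infinitely many such cells. So $G_0$ is preinjective.

If $K$ is nontrivial, then for one of the sets $\Sigma$ the Schreier graph has a simple cycle without backtracking, with steps in $\Sigma$. Put arrows along this cycle and nowhere else. Flipping all bits on the cycle does not change the image, and the image bits on the cycle have sum zero. So $G \times G_0$ is neither preinjective nor surjective on $X_K$. Putting the indicator function of $K$ on the identity track shows that it is not injective on $Q_K$ either.

Thus only the trivial subgroup matters in Theorem~\ref{thm:main}. The CA $G \times G_0$ is not the identity, and it is surjective or preinjective exactly when $G$ is. \qed
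\end{proof}

Over the free group of rank two there are surjective CA that are not preinjective, and preinjective CA that are not surjective \cite[Chapter 5]{CeCo10}. By the proposition, neither alternative in condition (2) can be omitted.

\subsection{Undecidability}

On $\Z$, membership in $\IDEMP^*$ is decidable \cite{Sa12}. This does not extend to higher dimensions.

\begin{theorem}
For each $d \geq 2$, it is undecidable whether a given CA over $\Z^d$ is a product of idempotent CA.
\end{theorem}

\begin{proof}
Surjectivity of CA over $\Z^2$ is undecidable \cite{Ka94}. The same holds over $\Z^d$, by applying a CA independently on parallel planes. By Proposition~\ref{prop:gadget} and the Garden of Eden Theorem, $G \times G_0 \in \IDEMP^*$ exactly when $G$ is not surjective. \qed
\end{proof}

\end{document}
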